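\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\va}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\m}{\mathbf}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\n}{{\sim}}
\newcommand{\ut}{{\mathrm e}}
\newcommand{\pair}[1]{\langle#1\rangle}

\begin{document}

\title[Amalgamation for idempotent residuated lattices]{A short proof of
amalgamation for semilinear commutative idempotent residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gil-F\'erez, Jipsen, and Metcalfe proved that the variety of semilinear
commutative idempotent residuated lattices has the amalgamation property. We
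give a short proof of this theorem that uses no decomposition of the algebras.
Two chains are amalgamated by sorting their union according to the formal
difference $[\n\n x]-[\n x]$, where $\n x=x\to\ut$. The only result we quote is
the prime filter theorem for distributive lattices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{commutative residuated lattice} $\m A=\pair{A,\mt,\jn,\cdot,\to,\ut}$
consists of a lattice and a commutative monoid on the same set, linked by the
law $xy\le z\iff y\le x\to z$ (see~\cite{GJKO07}). It is \emph{idempotent} if
it satisfies $xx=x$, and a \emph{residuated chain} if its order is total. The
commutative idempotent residuated chains generate the variety \va{SemCIdRL} of
\emph{semilinear} commutative idempotent residuated lattices, which was studied
by Raftery~\cite{Raf07} and includes the relative Stone algebras and the odd
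Sugihara monoids.

Gil-F\'erez, Jipsen, and Metcalfe showed that \va{SemCIdRL} has the
amalgamation property~\cite[Theorem~6.6]{GJM20}. They decompose each chain into
blocks indexed by an odd Sugihara monoid, called its skeleton, amalgamate
skeletons and blocks separately, reassemble the pieces by a representation
theorem, and apply a transfer theorem from~\cite{MMT14}. Later treatments reach
more general conclusions, again through decompositions. Fussner and
Galatos~\cite{FG} use skeletons and blocks to prove strong amalgamation for
several varieties of semiconic idempotent residuated lattices. Fussner,
Metcalfe, and Santschi~\cite{FMS} use nested sums to determine the subvarieties
of \va{SemCIdRL} that have the amalgamation property.

Our purpose is to prove the theorem of~\cite{GJM20} without decomposing
anything. Section~\ref{sec:preliminaries} recalls the quotient by a prime
filter. In Section~\ref{sec:chains}, we show that a commutative idempotent
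residuated chain amounts to a chain with a negation $\n$
(Proposition~\ref{prop:negation}), which is the commutative case of a result
in~\cite{FG}. Section~\ref{sec:amalgamation} contains the new step
(Lemma~\ref{lem:chains}): we amalgamate two chains as bare ordered sets, and
then re-sort the result by the weight
\[
w(x)=[\n\n x]-[\n x],
\]
computed in a free abelian group. The identity $w(\n x)=-w(x)$ makes $\n$
order-reversing on the whole union, with no need to compare any element
with~$\ut$. The theorem for the variety follows by extending a prime filter
(Theorem~\ref{thm:main}). Section~\ref{sec:representation}, which is not needed
for this proof, recovers the representation theorem of~\cite{GJM20}.

The closest precedent for Lemma~\ref{lem:chains} is Lipparini's theorem that
chains with one order-reversing operation have the amalgamation
property~\cite[Theorem~4.3]{Lip21}. Together with~\cite{FG}, it gives another
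route to amalgamation for the residuated chains considered here. Lipparini
treats an arbitrary such operation and defines the order of the amalgam by
cases. We exploit the law $\n\n\n x=\n x$ to define it by a single formula.

\section{Preliminaries}\label{sec:preliminaries}

In a commutative residuated lattice, the product preserves order and
distributes over joins, and $x\le y$ is equivalent to $\ut\le x\to y$. If the
product is idempotent, then
\begin{equation}\label{eq:between}
x\mt y=(x\mt y)^2\le xy\le(x\jn y)^2=x\jn y.
\end{equation}
Members of \va{SemCIdRL} are distributive and satisfy
$\ut\le(x\to y)\jn(y\to x)$, as both conditions are equational and hold in
chains.

A lattice filter $P$ is \emph{prime} if $x\jn y\in P$ implies $x\in P$ or
$y\in P$; we allow $P$ to be the whole lattice. The \emph{prime filter theorem}
says that if a filter $F$ and an ideal $I$ of a distributive lattice are
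disjoint, then some prime filter contains $F$ and is disjoint from $I$
(see~\cite[Chapter~10]{DP02}). The next lemma is standard, and we prove it for
completeness.

\begin{lemma}[{Cf.~\cite[Chapter~3]{GJKO07}}]\label{lem:quotient}
Let $P$ be a prime filter of $\m A\in\va{SemCIdRL}$ with $\ut\in P$. Then there
is a homomorphism $p$ from $\m A$ onto a commutative idempotent residuated
chain $\m A/P$ such that $p(x)\le p(y)\iff x\to y\in P$.
\end{lemma}

\begin{proof}
Write $x\le_P y$ for $x\to y\in P$. This relation contains $\le$, and it is
total because $\ut\le(x\to y)\jn(y\to x)$. It is transitive because
$(x\to y)(y\to z)\le x\to z$ and, by~\eqref{eq:between}, $P$ is closed under
products. If $x\le_P y$, then $f=(x\to y)\mt\ut\in P$ satisfies $f\le\ut$ and
$fx\le y$. Hence for all $z\in A$,
\begin{gather*}
f(x\mt z)\le y\mt z,\qquad f(x\jn z)\le y\jn z,\qquad f(xz)\le yz,\\
f(z\to x)\le z\to y,\qquad f(y\to z)\le x\to z.
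\end{gather*}
Since $fu\le v$ implies $u\le_P v$, the equivalence relation
${\le_P}\cap{\ge_P}$ is a congruence. Its quotient map $p$ satisfies
$p(x)\le p(y)\iff x\le_P x\mt y\iff x\le_P y$.
\end{proof}

\section{Commutative idempotent residuated chains}\label{sec:chains}

By a \emph{negation} on a chain with a distinguished element $\ut$ we mean an
order-reversing map $\n$ such that $\n\ut=\ut$ and $x\le\n\n x$ for all $x$.
Like any antitone Galois connection, it satisfies
\[
y\le\n x\iff x\le\n y\qquad\text{and}\qquad \n\n\n x=\n x.
\]
Moreover, $\ut$ is its only fixpoint, since an order-reversing map on a chain
cannot have two.

The following description is due to Fussner and Galatos, who also cover the
noncommutative case. The fact that associativity comes for free is known from
the theory of uninorms~\cite[Proposition~2]{MMT03}, and the absorbing element
used below also appears in~\cite{CDM18}.

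\begin{proposition}[{Cf.~\cite[Section~4.1]{FG}}]\label{prop:negation}\
\begin{enumerate}[font=\upshape,label={(\alph*)},itemsep=0.5ex]
\item For any chain with a negation, the operations
\begin{equation}\label{eq:ops}
xy=\begin{cases}
x\mt y&\text{if }y\le\n x,\\
x\jn y&\text{otherwise,}
\end{cases}
\qquad
x\to z=\begin{cases}
\n x\jn z&\text{if }x\le z,\\
\n x\mt z&\text{otherwise}
\end{cases}
\end{equation}
define a commutative idempotent residuated chain with identity $\ut$, in which
$x\to\ut=\n x$.
\item In any commutative idempotent residuated chain, $\n x:=x\to\ut$ is a
negation and~\eqref{eq:ops} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The product is commutative because $y\le\n x\iff x\le\n y$, and it is
idempotent because $xy\in\{x,y\}$. From $\n\ut=\ut$ we get $\ut y=y$ and
$x\to\ut=\n x$. Reading off the definition of the product,
\begin{align*}
\text{for }x\le z:&\qquad xy\le z\iff y\le\n x\ \text{ or }\ y\le z,\\
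\text{for }z<x:&\qquad xy\le z\iff y\le\n x\ \text{ and }\ y\le z.
\end{align*}
This is the residuation law. In particular, the product preserves order.

For associativity, let $u$ and $v$ be the least and the greatest of $x,y,z$,
and put $m=uv\in\{u,v\}$. For each $t\in\{x,y,z\}$ we have
$m=mu\le mt\le mv=m$. So one of $x,y,z$, namely $m$, absorbs all three. As the
product always returns one of its arguments, $(xy)z=m=x(yz)$.

(b) Residuation gives $y\le\n x\iff xy\le\ut\iff x\le\n y$ and $\n\ut=\ut$, so
$\n$ is a negation. If $xy\le\ut$, then $xy=x(xy)\le x$ and likewise $xy\le y$,
whence $xy=x\mt y$ by~\eqref{eq:between}. Otherwise $\ut<xy$, and dually
$xy=x\jn y$. This is the first formula in~\eqref{eq:ops}. The second follows
from~(a), since the order and the product determine the residual.
\end{proof}

\section{The amalgamation property}\label{sec:amalgamation}

A class of algebras has the \emph{amalgamation property} if, given embeddings
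$i_1\colon\m A\to\m B$ and $i_2\colon\m A\to\m C$ between its members, it
contains an algebra $\m D$ with embeddings $j_1\colon\m B\to\m D$ and
$j_2\colon\m C\to\m D$ such that $j_1i_1=j_2i_2$. After renaming elements, we
may always assume that $i_1$ and $i_2$ are inclusions and that $B\cap C=A$.

\begin{lemma}\label{lem:chains}
Let $\m B$ and $\m C$ be commutative idempotent residuated chains that
intersect in a common subalgebra $\m A$. Then $D=B\cup C$ carries a commutative
idempotent residuated chain having $\m B$ and $\m C$ as subalgebras.
\end{lemma}

\begin{proof}
The negations of $\m B$ and $\m C$ agree on $A$, so together they form a map
$\n\colon D\to D$. By Proposition~\ref{prop:negation}, it is enough to find a
total order on $D$ that extends the two given orders and is reversed by $\n$.
Indeed, the one-variable laws $\n\ut=\ut$ and $x\le\n\n x$ are then inherited
from $\m B$ and $\m C$, and the operations~\eqref{eq:ops} extend theirs.

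Start with any total order $\preceq$ on $D$ that extends the two given orders.
For instance, sort the elements $x$ by inclusion of the initial segments
$\{a\in A:a\le x\}$, and among those with the same segment list first the
elements of $B$, then those of $C\setminus A$, each in their own order.

Let $G$ be the free abelian group with basis $\{[d]:d\in D\}$. Call a nonzero
element of $G$ positive if the $\preceq$-greatest $d$ occurring in it has a
positive coefficient. This makes $G$ a totally ordered group in which
$d\mapsto[d]$ preserves $\preceq$. The map
\[
w\colon D\to G,\qquad w(x)=[\n\n x]-[\n x],
\]
has three properties:
\begin{enumerate}[label={(\roman*)},itemsep=0.5ex]
\item \emph{$w$ preserves order on $B$ and on $C$}, since on each of them
$\n\n$ preserves order and $\n$ reverses it.
\item \emph{$w(\n x)=-w(x)$}, since $\n\n\n x=\n x$.
\item \emph{$w(x)$ determines $\n x$.} If $w(x)\ne0$, then $[\n x]$ is the
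basis element with coefficient $-1$. If $w(x)=0$, then $\n x$ is a fixpoint of
the negation of $\m B$ or $\m C$, so $\n x=\ut$.
\end{enumerate}
Now order $D$ by $w$, breaking ties by $\preceq$:
\[
x\le y\ :\Longleftrightarrow\ w(x)<w(y)\ \text{ or }\
\big(w(x)=w(y)\text{ and }x\preceq y\big).
\]
This is a total order, and by~(i) it extends the orders of $\m B$ and $\m C$.
Suppose that $x\le y$. If $w(x)<w(y)$, then $w(\n y)<w(\n x)$ by~(ii). If
$w(x)=w(y)$, then $\n y=\n x$ by~(iii). Either way, $\n y\le\n x$.
\end{proof}

\begin{example}
Let $A=\{\ut\}$, $B=\{b<\ut<\n b\}$, and $C=\{c<\ut<\n c\}$, with $\n\n b=b$
and $\n\n c=c$. The order $b\prec c\prec\ut\prec\n b\prec\n c$ extends both
chains but is not reversed by $\n$. Here $w(b)=[b]-[\n b]$ and
$w(c)=[c]-[\n c]$, so $w(c)<w(b)$, and re-sorting gives $c<b<\ut<\n b<\n c$.
\end{example}

To pass from chains to the variety, we use the separation argument of Gr\"atzer
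and Lakser~\cite[Lemma~2]{GL71}, which also underlies the transfer theorems
of~\cite{MMT14,FM24}. In our setting, the prime filter theorem supplies all the
congruences it requires.

\begin{theorem}[{\cite[Theorem~6.6]{GJM20}}]\label{thm:main}
\va{SemCIdRL} has the amalgamation property.
\end{theorem}

\begin{proof}
Let $\m A$ be a common subalgebra of $\m B,\m C\in\va{SemCIdRL}$, and let
$x\nleq y$ in $\m B$. Since $\ut\nleq x\to y$, there is a prime filter $P$ of
$\m B$ that contains $\ut$ and omits $x\to y$.

There is also a prime filter $Q$ of $\m C$ with $Q\cap A=P\cap A$. If
$A\subseteq P$, take $Q=C$. Otherwise, the upward closure of $P\cap A$ in $\m C$
is a filter, the downward closure of $A\setminus P$ in $\m C$ is an ideal, and
the two are disjoint, so the prime filter theorem provides $Q$.

Lemma~\ref{lem:quotient} yields homomorphisms $p\colon\m B\to\m B/P$ and
$q\colon\m C\to\m C/Q$ onto chains, with $p(x)\ne p(y)$. For $a,a'\in A$, we
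have $a\to a'\in P$ if and only if $a\to a'\in Q$. Hence $p$ and $q$ have the
same kernel $\theta$ on $A$, and they induce embeddings of $\m A/\theta$ into
$\m B/P$ and $\m C/Q$. Amalgamating these by Lemma~\ref{lem:chains} and
composing with $p$ and $q$, we obtain homomorphisms from $\m B$ and $\m C$ into
one member of \va{SemCIdRL} that agree on $A$, the first of which separates $x$
from $y$.

Do this for every pair $x\nleq y$ in $\m B$ and, symmetrically, in $\m C$, and
let $\m D\in\va{SemCIdRL}$ be the product of the resulting algebras. The
induced homomorphisms $\m B\to\m D$ and $\m C\to\m D$ are injective and agree
on $A$.
\end{proof}

\section{The representation theorem}\label{sec:representation}

We close by deducing from Proposition~\ref{prop:negation} the structure theorem
on which the original proof rests. A totally ordered \emph{odd Sugihara monoid}
is a commutative idempotent residuated chain $\m S$ satisfying $\n\n x=x$. Let
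$\mathcal X=(X_a)_{a\in S}$ be a family of disjoint chains in which $X_a$ has
greatest element $a$. The algebra $\m S\otimes\mathcal X$ is the ordinal sum of
these chains along $\m S$, with the constant $\ut$ of $\m S$ and, for
$x\in X_a$ and $y\in X_b$,
\[
xy=\begin{cases}
x\mt y&\text{if }a=b\le\ut,\\
x\jn y&\text{if }a=b>\ut,\\
x&\text{if }ab=a\ne b,\\
y&\text{if }ab=b\ne a,
\end{cases}
\qquad
x\to y=\begin{cases}
\n a\jn y&\text{if }x\le y,\\
\n a\mt y&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[{\cite[Theorem~3.5]{GJM20}, cf.~\cite{Raf07}}]
The algebras $\m S\otimes\mathcal X$ are exactly the commutative idempotent
residuated chains. In $\m S\otimes\mathcal X$, the fixpoints of $\n\n$ form the
subalgebra $\m S$, and $X_a=\{x:\n\n x=a\}$.
\end{theorem}

\begin{proof}
On the ordinal sum, put $\n x=\n a$ for $x\in X_a$. Then $\n\n x=a\ge x$, so
this is a negation extending that of $\m S$. By
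Proposition~\ref{prop:negation}, it defines a commutative idempotent residuated
chain with subalgebra $\m S$ and with the stated residual. To identify the
product, note that $\n a$ is the greatest element of $X_{\n a}$, so for
$x\in X_a$ and $y\in X_b$ we have $y\le\n x\iff b\le\n a$. For $a=b$, this
condition says that $a=aa\le\ut$. For $a\ne b$, the pair $x,y$ is ordered like
$a,b$, so $xy=x\iff ab=a$. Thus the product is also the stated one.

Conversely, let $\m A$ be a commutative idempotent residuated chain. The set
$S=\{\n x:x\in A\}$ contains $\ut$ and is closed under $\n$, so
by~\eqref{eq:ops} it forms a subalgebra $\m S$, which satisfies $\n\n x=x$. The
map $\n\n\colon A\to S$ preserves order, fixes $S$ pointwise, and satisfies
$x\le\n\n x$. Hence its fibre $X_a$ has greatest element $a$, and $A$ is the
ordinal sum of these fibres. Since $\n x=\n\n\n x=\n a$ on $X_a$, the algebras
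$\m A$ and $\m S\otimes\mathcal X$ have the same order and negation, and so
coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDM18}
M.~Couceiro, J.~Devillet, and J.-L.~Marichal, \emph{Characterizations of
idempotent discrete uninorms}, Fuzzy Sets and Systems \textbf{334} (2018),
60--72.

\bibitem{DP02}
B.~A.~Davey and H.~A.~Priestley, \emph{Introduction to Lattices and Order},
2nd ed., Cambridge University Press, 2002.

\bibitem{FG}
W.~Fussner and N.~Galatos, \emph{Semiconic idempotent logic II: Beth
definability and deductive interpolation}, arXiv:2208.09724.

\bibitem{FM24}
W.~Fussner and G.~Metcalfe, \emph{Transfer theorems for finitely subdirectly
irreducible algebras}, J. Algebra \textbf{640} (2024), 1--20.

\bibitem{FMS}
W.~Fussner, G.~Metcalfe, and S.~Santschi, \emph{Interpolation and the exchange
rule}, arXiv:2310.14953.

\bibitem{GJKO07}
N.~Galatos, P.~Jipsen, T.~Kowalski, and H.~Ono, \emph{Residuated Lattices: An
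Algebraic Glimpse at Substructural Logics}, Elsevier, 2007.

\bibitem{GJM20}
J.~Gil-F\'erez, P.~Jipsen, and G.~Metcalfe, \emph{Structure theorems for
idempotent residuated lattices}, Algebra Universalis \textbf{81} (2020);
arXiv:2004.09553.

\bibitem{GL71}
G.~Gr\"atzer and H.~Lakser, \emph{The structure of pseudocomplemented
distributive lattices II: Congruence extension and amalgamation}, Trans. Amer.
Math. Soc. \textbf{156} (1971), 343--358.

\bibitem{Lip21}
P.~Lipparini, \emph{Linearly ordered sets with only one operator have the
amalgamation property}, arXiv:2103.00283.

\bibitem{MMT03}
J.~Mart\'{\i}n, G.~Mayor, and J.~Torrens, \emph{On locally internal monotonic
operations}, Fuzzy Sets and Systems \textbf{137} (2003), 27--42.

\bibitem{MMT14}
G.~Metcalfe, F.~Montagna, and C.~Tsinakis, \emph{Amalgamation and interpolation
in ordered algebras}, J. Algebra \textbf{402} (2014), 21--82.

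\bibitem{Raf07}
J.~G.~Raftery, \emph{Representable idempotent commutative residuated lattices},
Trans. Amer. Math. Soc. \textbf{359} (2007), 4405--4427.

\end{thebibliography}

\end{document}
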